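\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\frakA}{\mathfrak{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\renewcommand{\arraystretch}{1.15}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
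\title[Del Pezzo surfaces over arbitrary fields of characteristic 2]{Automorphisms of del Pezzo surfaces over arbitrary fields of characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every field of characteristic two, we determine the finite groups that are automorphism groups of del Pezzo surfaces of degree one or two over this field. This extends the classification of Dolgachev and Martin, in which the field is algebraically closed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Over algebraically closed fields, the automorphism groups of del Pezzo surfaces are known in every characteristic \cite{DI,DD,DM1,DM2}. The last case, that of degrees one and two in characteristic $2$, was settled by Dolgachev and Martin in \cite{DM2}. The purpose of this paper is to remove from their theorem the assumption that the field is algebraically closed.

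Over non-closed fields, there are classifications in degree $5$ \cite{Boi,Zai}, in degrees $4$ and $3$ in characteristic zero \cite{Sm1,Sm2}, and for real rational surfaces \cite{Yas}. The largest groups acting on cubic surfaces were found in \cite{Vik}. We know of no earlier classification in degree one or two over a non-closed field of characteristic $2$, not even over $\bbF_2$.

The group $\Aut(X)$ consists of the Galois invariants in the geometric automorphism group, so the problem is to decide which Galois actions occur. In degree $2$, the normal forms of \cite{DM2} suffice for this. In degree $1$, the main difficulty comes from the surfaces, discovered in \cite{DM2}, that carry the extra-special group $2^{1+6}_+$. Here we replace equations by periods.

Restriction to a cuspidal anti-canonical curve gives a homomorphism from the lattice $E_8$ to the additive group, and this homomorphism determines the surface. The construction is classical, see \cite{McM} and \cite[\S 3]{CGL}. Cuspidal cubics also appear in the recent solution of the inverse Galois problem for del Pezzo surfaces of degree $1$ over finite fields \cite{FF}. In characteristic $2$, the kernel of the period gives a totally singular subspace $T$ of $E_8/2E_8$, and the automorphisms that fix the period form a central extension of $\Lambda^2T$. For $\dim T=4$, this extension is $2^{1+6}_+$, and the Galois group acts on $\Lambda^2T$ through $\GL_4(2)\cong\frakA_8$. This turns the classification into a calculation with permutations of eight letters.

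Theorems \ref{main2} and \ref{main1} together give our main result.

\begin{theorem*}
Let $k$ be any field of characteristic $2$ and let $G$ be a finite group. There is a smooth del Pezzo surface $X$ of degree $2$ (resp.\ $1$) over $k$ with $\Aut(X)\cong G$ if and only if $G$ appears in Table \ref{tbl2} (resp.\ Table \ref{tbl1}) in the Appendix and $k$ satisfies the conditions given there.
\end{theorem*}

There are $8$ groups in degree $2$ and $48$ groups in degree $1$, compared with $7$ and $14$ over an algebraically closed field. The conditions involve only the size of $k$, its finite subfields, and the existence of a few small Galois extensions. In degree $2$ we use the classification of \cite{DM2}. In degree $1$ we do not, so we also obtain a new proof of that list of groups. Corollary \ref{maxorder} gives the largest order of an automorphism group over each field.

\section{Notation}

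We fix a field $k$ of characteristic $2$, with algebraic closure $\bar k$ and absolute Galois group $\Gamma$. Homomorphisms from $\Gamma$ are continuous. Del Pezzo surfaces are smooth and geometrically integral, and $\bar X=X\otimes_k\bar k$.

\begin{itemize}
\item $n$ and $C_n$ denote the cyclic group of order $n$, and $n^j$ is its $j$-th power.
\item $\frakS_n$, $\frakA_n$, $D_8$, $Q_8$, and $2^{1+2n}_\pm$ are the symmetric, alternating, dihedral, quaternion, and extra-special groups.
\item $G:H$ is a semi-direct product. $G\circ H$ is the central product over a common central involution. If a factor has elements of order $4$, this involution is their square.
\item $\omega\in\bbF_4$ is a primitive cube root of unity, and $\wp(a)=a^2+a$.
\item $r=\dim_{\bbF_2}k$ and $h=\dim_{\bbF_2}k/\wp(k)=\dim_{\bbF_2}\Hom(\Gamma,\bbF_2)$. Both may be infinite.
\item $[S]$ is the condition that $k$ has a Galois field extension with group $S$.
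\end{itemize}

Thus $[C_2]$ means $h\ge1$ and $[C_2^2]$ means $h\ge2$. If $\bbF_4\not\subset k$, then $h\ge1$. A finite field satisfies $[S]$ exactly when $S$ is cyclic.

By \cite[II.2.2, I.3.4]{Ser}, $H^2(\Gamma,-)$ vanishes on finite modules of $2$-power order, and homomorphisms from $\Gamma$ lift along every surjection of finite groups whose kernel is a $2$-group. In particular, $[C_2]$ implies $[C_4]$.

The automorphism scheme of a del Pezzo surface of degree at most $2$ is finite and \'etale, since $-K_X$ is ample and $H^0(X,T_X)=0$. Hence $\Aut(X)=\Aut(\bar X)^\Gamma$. If $\Aut(X)=\Aut(\bar X)$ and we twist $X$ by a homomorphism $\Gamma\to\Aut(X)$, the new automorphism group is the centralizer of the image.

It also follows that $\Aut(X)$ does not change when $k$ is replaced by its perfect closure. Conversely, a surface over the perfect closure is defined over some $k^{1/2^n}$, and this field is isomorphic to $k$. The conditions in our tables do not change either. So, \emph{from now on, we assume that $k$ is perfect}.

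\section{Automorphism groups of del Pezzo surfaces of degree $2$}

\subsection{Preliminaries}
A del Pezzo surface $X$ of degree $2$ has an equation $w^2+Aw+B=0$ in $\bbP(1,1,1,2)$, where $A,B\in k[x,y,z]$ are forms of degrees $2$ and $4$. We use the following results of \cite[\S\S 3--4]{DM2}.

We have $\Aut(\bar X)=2\times\bar G$, where the first factor is generated by the Geiser involution and $\bar G$ consists of the automorphisms of determinant $1$ on $\Pic(\bar X)$. The group $\bar G$ is identified with the group of $g\in\GL_3(\bar k)$ such that $g^*A=A$ and $g^*B=B+AQ+Q^2$ for some quadratic form $Q$. It is one of $1$, $2$, $\frakS_3$, $2^3$, $3$, $6$, $9$. If it is $3$, $6$, or $9$, its elements of order $3$ have eigenvalues $1,1,\omega^{\pm1}$. If it is $9$, a generator has eigenvalues $1,\zeta,\zeta^{-3}$ with $\zeta$ of order $9$. We have $\bar G\cong2^3$ exactly for the surfaces
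\begin{equation}\label{dp2}
w^2+(x^2+yz)w+xy^3+by^3z+cy^2z^2+ez^4=0,\qquad e\ne0.
\end{equation}
In this case, $\bar G$ consists of the maps $(x,y,z)\mapsto(x+\alpha y,y,z+\alpha^2y)$ with $e\alpha^8+c\alpha^4+b\alpha^2+\alpha=0$. Finally, the following members of the families in \cite{DM2} are smooth and have the indicated group.
\[
\begin{array}{|c|c|c|c|}\hline
A&B&\bar G&\text{Generators}\\\hline\hline
xy&xz^3+y^3z+x^4&1&\\
xy&(x+y)z^3+x^4+y^4+z^4&2&x\leftrightarrow y\\
x^2+y^2+yz+z^2&xyz(y+z)&\frakS_3&\GL_2(2)\text{ acting on }y,z\\
x^2&xz^3+y^3z+z^4&3&y\mapsto\omega y\\
xy&(x+y)z^3+x^4+y^4&6&x\leftrightarrow y,\ z\mapsto\omega z\\
x^2&xz^3+y^3z&9&(y,z)\mapsto(\zeta y,\zeta^{-3}z)\\\hline
\end{array}
\]

\subsection{Classification}

\begin{theorem}\label{main2}
The automorphism groups of del Pezzo surfaces of degree $2$ over $k$ are the groups in Table \ref{tbl2} whose conditions hold for $k$.
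\end{theorem}

\begin{proof}
Both factors of $\Aut(\bar X)$ are $\Gamma$-stable, so $\Aut(X)=2\times G$ with $G=\bar G\cap\GL_3(k)$. Thus $G$ is one of $1,2,\frakS_3,3,6,9,2^2,2^3$. The examples above give the first three over every field.

If $G\cong6$ or $9$, then $G=\bar G$. As $\Gamma$ permutes the eigenvalues of each element of $G$, we get $\omega\in k$ or $\zeta\in k$, respectively. Note that $\bbF_2(\zeta)=\bbF_{64}$. The examples show the converse.

Suppose that $G\cong3$ and $\omega\notin k$. By the same argument, $\bar G\cong\frakS_3$. Then $\Gamma$ acts non-trivially on $\frakS_3$ and fixes $\frakA_3$ pointwise, so $[C_3]$ holds. Conversely, $G\cong3$ is realized by the fourth example if $\omega\in k$, and by a twist of the third if $[C_3]$ holds.

If $G\cong2^2$ or $2^3$, then $\bar X$ has the form \eqref{dp2}. The group $G$ acts faithfully on the pencil of lines through the strange point of the conic $A=0$, and this pencil is defined over $k$. Hence $G\subset\PGL_2(k)$ and $|k|\ge|G|$. If $G\cong2^2$, then $\Gamma$ fixes a hyperplane of $\bar G$ pointwise. It therefore acts through a non-trivial $2$-group, and $[C_2]$ holds.

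Conversely, every $\Gamma$-stable subgroup $\Lambda\subset\bar k$ of order $8$ is the set of roots of some $et^8+ct^4+bt^2+t\in k[t]$. Then \eqref{dp2} has $G\cong\Lambda\cap k$. If $|k|\ge8$, we may take $\Lambda\subset k$. If $|k|\ge4$ and $[C_2]$ holds, we may take $\Lambda=\la1,a,\theta\ra$ with $a\in k\setminus\bbF_2$ and $\wp(\theta)\in k\setminus\wp(k)$.
\end{proof}

\section{Del Pezzo surfaces of degree $1$}

\subsection{The anti-canonical pencil}
The del Pezzo surfaces of degree $1$ are the smooth surfaces in $\bbP(1,1,2,3)$ of the form
\begin{equation}\label{weier}
y^2+(a_1x+a_3)y=x^3+a_2x^2+a_4x+a_6,
\end{equation}
where $a_i\in k[u,v]$ is a form of degree $i$ \cite[III.3.5]{Kol}. Smoothness forces $a_1x+a_3\ne0$. Each automorphism is induced by a unique substitution
\[
(u,v)\mapsto\sigma(u,v),\qquad x\mapsto x+b_2,\qquad y\mapsto y+b_1x+b_3
\]
that preserves \eqref{weier}, where $\sigma\in\GL_2(k)$ and $b_i\in k[u,v]$ has degree $i$. The Bertini involution $\beta\colon y\mapsto y+a_1x+a_3$ is central and acts as $-1$ on $K_X^\perp$. See \cite[\S\S 5.1, 6.1, 6.2]{DM2} for these facts.

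All members of $|-K_{\bar X}|$ are integral, and the cuspidal ones lie over the common zeros of $a_1$ and $a_3$. We distinguish three types.
\begin{itemize}
\item[(I)] There is no cuspidal member, that is, $a_1\ne0$ and $a_1\nmid a_3$.
\item[(II)] There are three cuspidal members, that is, $a_1=0$ and $a_3$ has simple zeros.
\item[(III)] There are one or two cuspidal members.
\end{itemize}
In type III, each cuspidal member is invariant under $\Gamma$ and $\Aut(\bar X)$. Indeed, if there are two, they lie over zeros of $a_3$ of different multiplicities.

\subsection{Ordinary pencils}
Assume that $a_1\ne0$. We choose coordinates with $a_1=u$, set $u=1$, and define two polynomials in $v$ by
\[
f=a_2+a_3,\qquad\Delta=a_3^4+a_3^3+a_4^2+a_3a_4+a_2a_3^2+a_6.
\]
The substitution $x\mapsto x+a_3$, $y\mapsto y+a_3^2+a_4$ turns \eqref{weier} into $y^2+xy=x^3+fx^2+\Delta$. So the surface is smooth over $u\ne0$ if and only if $\Delta$ is non-zero and has simple roots.

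\begin{lemma}\label{ordinary}
$\Aut(X)$ is isomorphic to the group of those $k$-automorphisms
\[
(v,z)\mapsto(\delta v+\epsilon,\ z+b(v)),\qquad b\in k[v],
\]
of the curve $z^2+z=f(v)$ that leave $\Delta$ invariant.
\end{lemma}

\begin{proof}
The blow-up of the base point of $|-K_X|$ is the minimal model of its generic fiber. Hence $\Aut(X)$ is the group of automorphisms of this elliptic curve that are semi-linear over a $k$-automorphism of $k(v)$. The latter fixes the zero of $a_1$, so it is affine. An isomorphism between two elliptic curves of the form $y^2+xy=x^3+fx^2+\Delta$ is given by $(x,y)\mapsto(x,y+bx)$ with $b\in k(v)$ \cite[Appendix A]{Sil}. It preserves $\Delta$ and adds $\wp(b)$ to $f$. If $\wp(b)$ is a polynomial, so is $b$.
\end{proof}

\begin{proposition}\label{typeI}
If $X$ is of type {\rm I}, then $\Aut(X)$ is one of $2,4,6,Q_8,\SL_2(3)$. In the last two cases, $\bbF_4\subset k$.
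\end{proposition}

\begin{proof}
Here $f=cv^3+\cdots$ with $c\ne0$. So $z^2+z=f$ is a supersingular elliptic curve, with geometric automorphism group $\SL_2(3)$. This gives the list. Since $f(v+\epsilon)+f(v)$ is $c\epsilon v^2+c\epsilon^2v$ plus a constant, the translation by $\epsilon\ne0$ can lift only if $c\epsilon^3=1$. If $Q_8\subset\Aut(X)$, all three solutions lie in $k$, and so does $\omega$.
\end{proof}

\begin{example}\label{examples}
Put $s_2=v^2+v$ and $s_4=v^4+v$. Take $a_4=0$ and define $a_6$ by the value of $\Delta$ in the following table.
\[
\begin{array}{|c|c|c|c|c|}\hline
a_3&a_2&\Delta&k\text{ contains}&\Aut(X)\\\hline\hline
0&0&v^5+v^2+1&\bbF_2&2\\
0&0&s_2^3+1&\bbF_2&2^2\\
0&0&v^5+1&\bbF_{16}&10\\
v^3&v^2&s_4^3+s_4^2+s_2&\bbF_2&4\\
v^3&0&s_4^3+s_4+1&\bbF_4&Q_8\\
v^3&0&s_4^3+1&\bbF_4&\SL_2(3)\\\hline
\end{array}
\]
In each row, $\deg a_6\le6$ and $\Delta$ has simple roots. The surface is also smooth along $u=0$. In the first three rows this holds because $uv^5$ occurs in $a_6$, and in the others the fiber is smooth.

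In the first three rows, $\Aut(X)$ is the product of $\la\beta\ra$ and the affine stabilizer of $\Delta$. This stabilizer permutes the roots of $\Delta'=v^4$, $s_2^2$, $v^4$, respectively, which gives the stated groups. In the fourth row, $(v,z)\mapsto(v+1,z+v)$ has order $4$ and preserves $\Delta$, while $v\mapsto v+\omega$ does not preserve $\Delta$. For the last two rows, recall that the $24$ automorphisms of the elliptic curve $z^2+z=v^3$ are defined over $\bbF_4$. They lie over the maps $v\mapsto\delta v+\epsilon$ with $\delta,\epsilon\in\bbF_4$, and such a map multiplies $s_4$ by $\delta$.
\end{example}

\subsection{Pencils with three cuspidal members}

\begin{proposition}\label{typeII}
If $X$ is of type {\rm II}, then $\Aut(X)$ is one of
\[
2,\quad2^2,\quad6,\quad2\times\frakS_3,\quad2\times6,\quad3\times6,\quad6\times\frakS_3.
\]
Each of the last five groups occurs in type {\rm II} if and only if its conditions in Table \ref{tbl1} hold.
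\end{proposition}

\begin{proof}
Over $\bar k$ we may assume that $a_3=p:=uv(u+v)$. Whenever $a_3=p$, the three cusps are rational points, and we can move them to $x=y=0$. The equation becomes
\[
y^2+py=x^3+a_2x^2+a_4x+pc,\qquad p\mid a_4,
\]
with a cubic form $c$. The surface is smooth if and only if $c$ is coprime to $p$.

An automorphism satisfies $\sigma^*p=p$, so $\sigma\in\la\omega\ra\times\GL_2(2)$. It permutes the cusps, so $b_2=0$ and $b_3=\nu p$ for a scalar $\nu$. The remaining conditions are
\begin{equation}\label{three}
\sigma^*a_2+a_2=b_1^2,\qquad\sigma^*a_4+a_4=pb_1,\qquad\sigma^*c+c=\wp(\nu)p.
\end{equation}
Thus $\sigma$ determines the automorphism up to $\beta$. Moreover, $\nu$ is a homomorphism to $\bar k$ with $\nu(\beta)=1$. Composing it with an $\bbF_2$-linear retraction $\bar k\to\bbF_2$, we find $\Aut(X)\cong2\times G$ with $G\subset3\times\frakS_3$. This gives the list.

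\smallskip\noindent\underline{Necessity.}
If $G\cong6$, $3^2$, or $3\times\frakS_3$, then $G$ contains the scalar matrix $\omega$. This property does not depend on the coordinates, so $\omega\in k$.

Suppose that $G\cong3^2$, and work over $\bar k$. Applying \eqref{three} to $\sigma=\omega$, we get $a_2=b^2$ and $a_4=pb$ with $b=\omega b_1$. So $y\mapsto y+bx$ removes $a_2$ and $a_4$. Also, $c$ takes the same value on the three non-zero vectors of $\bbF_2^2$, and hence $p\mid\sigma^*c+c$ for all $\sigma\in\GL_2(2)$. Therefore $\Aut(\bar X)\cong6\times\frakS_3$. The automorphisms of this group that fix $3\times6$ pointwise form an abelian group of exponent dividing $6$. As $\Gamma$ acts non-trivially, $[C_2]$ or $[C_3]$ holds.

Suppose that $G\cong\frakS_3$ and $k=\bbF_2$. Then $a_3$ is invariant under all of $\GL_2(k)$, so $a_3=p$ and the equation above is available over $\bbF_2$. The form $c$ has no rational zero, so it is $c_0:=u^3+u^2v+v^3$ or $c_0+p$. The involutions in $\GL_2(2)$ exchange these two forms. Now \eqref{three} requires $\wp(\nu)=1$, which has no solution in $\bbF_2$.

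\smallskip\noindent\underline{Existence.}
Take $a_4=0$, so that $b_1=0$. First let $c=ec_0$ with $e\in k^\times$. The last equation in \eqref{three} is solvable for all $\sigma$ of odd order, and it is solvable for the other $\sigma$ if and only if $e\in\wp(k)$. With $a_2=u^2+uv+v^2$, we obtain $2\times\frakS_3$ if $|k|\ge4$, and $6$ if $[C_2]$ holds. The latter covers all fields with $\omega\notin k$.

Now let $\omega\in k$ and $a_2=0$. The same forms $c$ give $6\times\frakS_3$ and, if $[C_2]$ holds, $3\times6$. If $[C_3]$ holds, we get $3\times6$ by twisting the former surface by a surjection $\Gamma\to\frakA_3$. Finally, $c=\omega(u^3+v^3)+u^2v$ gives $2\times6$, and $c=u^3+\omega v^3$ gives $6$.
\end{proof}

\subsection{Periods}
Let $e_0,\dots,e_8$ be the standard basis of $\bbZ^{1,8}$ and let $\kappa=-3e_0+e_1+\dots+e_8$. Put $L=\kappa^\perp$ and $W=\mathrm{O}(L)=W(E_8)$. A \emph{marking} of a del Pezzo surface $Y$ of degree $1$ over $\bar k$ is an isometry $\bbZ^{1,8}\to\Pic(Y)$ that sends $\kappa$ to $K_Y$.

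Consider quadruples consisting of such a surface $Y$, a cuspidal curve $C\in|-K_Y|$, an isomorphism $\iota\colon\Pic^0_C\to\Ga$, and a marking. The \emph{period} of a quadruple is the homomorphism $\chi\colon L\to\bar k$ given by $\chi(\ell)=\iota(\ell|_C)$. The next lemma is the usual Torelli theorem (compare \cite{McM,CGL}). We include a proof that is valid in characteristic $2$.

\begin{lemma}\label{torelli}
Quadruples have no non-trivial automorphisms. The period is a bijection from their isomorphism classes to the homomorphisms $L\to\bar k$ that vanish on no root.
\end{lemma}

\begin{proof}
The classes $e_1,\dots,e_8$ are those of disjoint $(-1)$-curves. Their contraction maps $C$ isomorphically onto a cuspidal plane cubic. We may assume that this cubic is $y^2z=x^3$, with smooth points $P_t=[t:1:t^3]$. Its projective automorphisms are the scalings of $t$. So there is exactly one choice of projective coordinates with $\iota(P_t-P_0)=t$.

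If $P_{t_1},\dots,P_{t_8}$ are the points blown up, then $\chi(\sum n_ie_i)=\sum_{i\ge1}n_it_i$. Since $L\oplus\bbZ e_0$ has index $3$ in $\bbZ^{1,8}$, this formula is a bijection between $\bar k^8$ and $\Hom(L,\bar k)$. This proves the first claim and injectivity. Every root becomes $e_1-e_2$ after a change of marking, and $t_1\ne t_2$. So a period vanishes on no root.

Conversely, let $\chi$ vanish on no root. Then the $t_i$ are distinct, and the blow-up has an integral anti-canonical curve $C$ with $C^2=1$. By adjunction, the class of an integral curve disjoint from $C$ would be a root killed by $\chi$. Hence $C$ is ample.
\end{proof}

\begin{proposition}\label{descent}
Let $X$ be a del Pezzo surface of degree $1$ over $k$ with a cuspidal member $C\in|-K_X|$ defined over $k$. Choose a marking of $\bar X$, choose $\iota$ over $k$, and let $\rho\colon\Gamma\to W$ be the Galois action. Then $\chi\circ\rho(\gamma)=\gamma\circ\chi$ for all $\gamma\in\Gamma$, and the following hold.
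\begin{enumerate}
\item Every pair $(\rho,\chi)$ that satisfies this relation, and such that $\chi$ vanishes on no root, arises in this way.
\item $\Aut(\bar X,\bar C)=\{g\in W:\chi\circ g=\lambda(g)\chi\text{ for some }\lambda(g)\in\bar k^\times\}$.
\item $\Aut(X,C)$ is the centralizer of $\rho(\Gamma)$ in this group, and $\lambda$ maps it to $k^\times$.
\end{enumerate}
\end{proposition}

\begin{proof}
The isomorphism $\iota$ exists over $k$ because $k$ is perfect, and the relation is then clear. Claims (2) and (3) follow from Lemma \ref{torelli}, with $\lambda(g)$ the scalar by which $g$ acts on $\Pic^0_C$.

For (1), take the quadruple with period $\chi$. It is defined over the fixed field of $\ker\rho$. Its conjugate under $\gamma$ has period $\gamma\circ\chi=\chi\circ\rho(\gamma)$. By Lemma \ref{torelli}, there is a unique $\gamma$-semi-linear automorphism of $(Y,C,\iota)$ that acts on $L$ as $\rho(\gamma)$. By uniqueness, these automorphisms form a descent datum. It is effective since $-K_Y$ is ample.
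\end{proof}

The space $\bar L=L/2L$ carries the split quadratic form $\bar q(\ell)=\ell^2/2\bmod2$. The map $W\to\mathrm{O}(\bar L)$ is surjective with kernel $\la\beta\ra$, and the vectors with $\bar q=1$ are exactly the images of the roots \cite[VI, \S 4, Exercise 1]{Bou}. In characteristic $2$, every $\chi$ factors through $\bar L$. So \emph{$\chi$ vanishes on no root if and only if its kernel $T\subset\bar L$ is totally singular}. In particular, $\dim T\le4$.

We put $M=\bar L/T$ and regard it as a subgroup of $\bar k$ via $\chi$. The kernel of $\lambda$ is
\[
E_T=\{g\in W:(g-1)\bar L\subset T\}.
\]

\begin{lemma}\label{ET}
There is a natural isomorphism $E_T/\la\beta\ra\cong\Lambda^2T$. For $\dim T=0,1,2,3,4$, the group $E_T$ is $2$, $2$, $2^2$, $2^4$, $2^{1+6}_+$, respectively.
\end{lemma}

\begin{proof}
An element of $E_T$ fixes $T^\perp$ pointwise. So it acts on $\bar L$ as $1+\psi$, with $\psi\colon T^\vee=\bar L/T^\perp\to T$. Such a map $1+\psi$ preserves $\bar q$ if and only if $\psi$ is alternating, and composition corresponds to addition. This proves the first claim.

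Let $\dim T=4$. Squaring in $E_T$ defines a quadratic form $q$ on $\Lambda^2T$ whose polar form is the commutator pairing. By Witt's theorem, the stabilizer of $T$ in $W$ surjects onto $\GL(T)$. Hence $q$ is constant on the bivectors of rank $2$, and on those of rank $4$.

If $T'\subset T$ is a hyperplane, the three-dimensional space $\Lambda^2T'$ contains a non-trivial zero of $q$. So $q=0$ in rank $2$. On the other hand, in the usual coordinates on $E_8$, the map $J(x_1,\dots,x_8)=(-x_2,x_1,\dots,-x_8,x_7)$ lies in $W$ and satisfies $J^2=-1$. The space $(J-1)\bar L$ is totally singular of dimension $4$, so it is conjugate to $T$. Thus $q\ne0$. It follows that $q$ is the Pfaffian and $E_T\cong2^{1+6}_+$.

A smaller $T$ lies in a totally singular space of dimension $4$, and the Pfaffian vanishes on $\Lambda^2T$. Then $E_T$ is elementary abelian.
\end{proof}

If $\dim T\ge3$, then $16$ divides $|\Aut(\bar X)|$, so $X$ is of type III by Propositions \ref{typeI} and \ref{typeII}. In type III we have $\Aut(X)=\Aut(X,C)$. We call $X$ \emph{special} if $\dim T=4$.

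\begin{proposition}\label{typeIII}
If $X$ is of type {\rm III} and not special, then $\Aut(X)$ is one of $2$, $2^2$, $2^3$, $2^4$, $6$, $2\times6$, $10$, and the conditions in Table \ref{tbl1} hold. The group $2^4$ occurs over every infinite field.
\end{proposition}

\begin{proof}
Let $n=\dim T$ and let $\lambda=\lambda(g)$ for some $g\in\Aut(\bar X)$. Both $M$ and $T^\perp/T$ are vector spaces over $\bbF_2(\lambda)$. So the degree of $\lambda$ divides $8-n$ and $8-2n$. Therefore $\Aut(\bar X)$ is $2$ if $n=1$, it is $2^2$ or $2\times6$ if $n=2$, and it is $2^4$ if $n=3$.

If $n=0$, the order of $\lambda$ divides $\gcd(255,|W|)=15$. The eigenvalues of $g$ on $\bar L$ are $\lambda,\lambda^2,\lambda^4,\lambda^8$. Since $g$ is orthogonal, $\lambda^{-1}$ is among them, so the order is not $15$. Hence $\Aut(\bar X)$ is $2$, $6$, or $10$.

This gives the list. The conditions for $2\times6$ and $10$ follow from Proposition \ref{descent}(3). Now let $n=3$ and $\Aut(X)\cong2^{j+1}$. If $j=2$, then $\Gamma$ acts on $2^4$ through a non-trivial $2$-group, so $[C_2]$ holds. Suppose that $k$ is finite, with Frobenius $\phi$. The kernel of $\phi-1$ on $\Lambda^2T\cong\bar L/T^\perp$ has dimension at least $j$, and hence so does the cokernel. As $\bar L/T^\perp$ is a quotient of $M$, the same holds on $M$. Since $M^\phi\subset k$, we get $|k|\ge2^j$.

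If $k$ is infinite, take $\dim T=3$, $\rho=1$, and any embedding $M\subset k$.
\end{proof}

\section{Automorphism groups of del Pezzo surfaces of degree $1$}

It remains to treat the special surfaces. We first describe the groups involved, then the possible Galois actions, and then carry out the classification.

\subsection{The extra-special group}\label{extraspecial}
Fix $T$ of dimension $4$. Let $N\subset W$ be its stabilizer, $E=E_T$, and $V=E/\la\beta\ra$. Then $N/E=\GL(M)$. For a subspace $U\subset V$, we write $\wt U$ for its preimage in $E$. This group is determined by the quadratic space $(U,q)$. Listing the quadratic spaces of dimension at most $3$ and taking orthogonal complements, we find the following possibilities.
\[
\begin{array}{|c|l|}\hline
\dim U&\wt U\\\hline\hline
0,\ 1&2,\quad2^2,\quad4\\
2&2^3,\quad4\times2,\quad D_8,\quad Q_8\\
3&2^4,\quad4\times2^2,\quad D_8\times2,\quad Q_8\times2,\quad D_8\circ4\\
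4&D_8\times2^2,\quad(D_8\circ4)\times2,\quad2^{1+4}_+,\quad2^{1+4}_-\\
5,\ 6&2^{1+4}_+\times2,\quad2^{1+4}_+\circ4,\quad2^{1+6}_+\\\hline
\end{array}
\]

We use the isomorphisms $\GL_4(2)\cong\Omega_6^+(2)\cong\frakA_8$ \cite{Atlas}. They identify $V$ with the space of even subsets of $\{1,\dots,8\}$ modulo complements, where $q$ is half the cardinality modulo $2$. We write $12$ for $\{1,2\}$, and so on.

Table \ref{classes} lists the conjugacy classes. The classes of order $2$ and $3$ in the two groups are matched by their centralizers, which have orders $192$, $96$, $180$, $18$ in the order listed. The classes of order $4$ and $6$ are then matched by their squares.

\begin{table}[htbp]
\[
\begin{array}{|c|c|c|c|c|}\hline
\phi&\text{Invariant factors on }M&m&F=V^\phi&\wt F\\\hline\hline
1&t+1\text{ (four times)}&4&V&2^{1+6}_+\\
(12)(34)(56)(78)&t+1,\ t+1,\ t^2+1&3&\la12,34,56,1357\ra&D_8\times2^2\\
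(12)(34)&t^2+1\text{ (twice)}&2&\la12,34,56,67\ra&(D_8\circ4)\times2\\
(123)&t^2+t+1\text{ (twice)}&2&\la45,56,67,78\ra&2^{1+4}_-\\
(123)(456)&t+1,\ t^3+1&2&\la78,1237\ra&D_8\\
(1234)(5678)&t+1,\ (t+1)^3&2&\la1234,1357\ra&2^3\\
(1234)(56)&t^4+1&1&\la56,78\ra&4\times2\\
(123)(45)(67)&(t^2+t+1)^2&1&\la45,67\ra&4\times2\\
(123456)(78)&(t+1)(t^3+1)&1&\la78,1357\ra&D_8\\
(12345)&t^4+t^3+t^2+t+1&1&\la67,78\ra&Q_8\\
\text{order }7\text{ or }15&\text{a single factor}&1&0&2\\\hline
\end{array}
\]
\caption{Classes in $\GL(M)\cong\frakA_8$; $m$ is the number of invariant factors}\label{classes}
\end{table}

Suppose that $M$ is given the structure of an $\bbF_4$-vector space. After renumbering, the scalar $\omega$ is $(123)$. Its centralizer is $\GL_2(4)=\la\omega\ra\times\frakA_5$, where $\frakA_5=\SL_2(4)$ permutes $4,\dots,8$. We have an orthogonal decomposition
\[
V=V_2\oplus V_4,\qquad V_2=\la12,23\ra,\qquad V_4=V^\omega,
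\]
with $\wt V_2\cong Q_8$ and $\wt V_4\cong2^{1+4}_-$. The preimage of $\bbF_4^\times$ in $N$ is $G_3\circ\wt V_4$, where $G_3=\wt V_2:3\cong\SL_2(3)$ is the subgroup generated by the elements of order $3$.

If the structure extends to $\bbF_{16}$, the scalars of order $5$ are $5$-cycles in $\frakA_5$ and act irreducibly on $V_4$. The preimage of $\bbF_{16}^\times$ is then $G_3\circ G_5$, where $G_5=\wt V_4:5$.

\subsection{Galois actions}
By Proposition \ref{descent}, the special surfaces over $k$ are those obtained from the following data: a homomorphism $\tau\colon\Gamma\to\GL(M)$, an equivariant embedding $M\subset\bar k$, and a lift $\rho\colon\Gamma\to N$ of $\tau$.

The field $\bbF_X=\{\lambda\in\bar k:\lambda M\subset M\}$ is $\bbF_2$, $\bbF_4$, or $\bbF_{16}$, and $\Aut(\bar X)$ is the preimage of $\bbF_X^\times$ in $N$. Define $U\subset V$ by letting $\wt U$ be the centralizer of $\rho(\Gamma)$ in $E$. There is an exact sequence
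\begin{equation}\label{sequence}
1\longrightarrow\wt U\longrightarrow\Aut(X)\overset{\lambda}{\longrightarrow}(\bbF_X\cap k)^\times,
\end{equation}
and $U$ is stable under the image of $\lambda$. Once $\tau$ is given, the embedding and the lift can be chosen independently. The next two lemmas describe these choices.

\begin{lemma}\label{embedding}
Let $\bbF\subset k$ be a finite field. Assume that $M$ is an $\bbF$-vector space and that $S=\tau(\Gamma)$ acts $\bbF$-linearly. Let $m$ be the least number of generators of the dual $\bbF[S]$-module.
\begin{enumerate}
\item An equivariant $\bbF$-linear embedding $M\subset\bar k$ exists if and only if $m\le[k:\bbF]$.
\item If $m<[k:\bbF]$ and $\zeta\in k\setminus\bbF$, it can be chosen such that $\zeta M\ne M$.
\end{enumerate}
\end{lemma}

For cyclic $S$, the integer $m$ is the number of invariant factors of a generator.

\begin{proof}
The image of $M$ must lie in the fixed field of $\ker\tau$. By the normal basis theorem, this field is isomorphic to $k\otimes_\bbF\bbF[S]$ as a $k[S]$-module. Since $\bbF[S]$ is self-dual, $M$ embeds into $R\otimes\bbF[S]$, for an $\bbF$-subspace $R\subset k$, if and only if $\dim R\ge m$. This proves (1).

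For (2), choose $R$ of dimension $m$ with $1\in R$ and $\zeta\notin R$. If $\zeta M=M$, then $M$ lies in $(R\cap\zeta R)\otimes\bbF[S]$. This is impossible, because $\dim(R\cap\zeta R)<m$.
\end{proof}

\begin{lemma}\label{lifts}
Let $g\in N$ have odd order (possibly $g=1$), and assume that its image in $\GL(M)$ commutes with $\tau(\Gamma)$. Let $F$ be the space of $\Gamma$-invariants in $V^g$. As $\rho$ runs through the lifts of $\tau$ that centralize $g$, the space $U\cap V^g$ runs through exactly the subspaces of $F$ of codimension at most $h$.
\end{lemma}

\begin{proof}
Since $g$ has odd order, $V^g$ is non-degenerate. For the same reason, the centralizer $Z$ of $g$ in $N$ surjects onto the centralizer of its image in $\GL(M)$, with kernel $\wt{V^g}$. This kernel is a $2$-group, so a lift $\rho\colon\Gamma\to Z$ exists.

For $x\in F$ with preimage $\tilde x\in E$, the commutators $[\rho(\gamma),\tilde x]$ lie in $\la\beta\ra$. They define a linear map
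\[
d_\rho\colon F\to\Hom(\Gamma,\bbF_2)
\]
with kernel $U\cap V^g$. It suffices to show that every linear map has this form.

Let $c$ be a $1$-cocycle with values in $V^g$. Then $c\rho$ is a homomorphism to $Z/\la\beta\ra$, and it lifts to some $\rho'\colon\Gamma\to Z$. The difference $d_{\rho'}-d_\rho$ is the image of $c$ under the map
\[
H^1(\Gamma,V^g)\to H^1(\Gamma,F^\vee)=\Hom(F,\Hom(\Gamma,\bbF_2))
\]
induced by the commutator pairing. This map is onto, because $V^g\to F^\vee$ is onto and $H^2$ of its kernel vanishes.
\end{proof}

\subsection{Classification}
We sort the special surfaces by the odd part of $|\Aut(X)|$.

\begin{proposition}\label{two}
If $X$ is special and $\Aut(X)$ is a $2$-group, then it appears in Table \ref{tbl1} and its conditions hold. Conversely, every $2$-group in Table \ref{tbl1} whose conditions hold is the automorphism group of a del Pezzo surface of degree $1$ over $k$.
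\end{proposition}

\begin{proof}
Put $S=\tau(\Gamma)$ and $F=V^S$. We use Lemma \ref{embedding} with $\bbF=\bbF_2$ and Lemma \ref{lifts} with $g=1$. For the first claim, we have $\Aut(X)=\wt U$.

\smallskip\noindent\underline{The conditions on Galois extensions.}
Suppose first that $h=0$. Then $U=F$, and $S$ is generated by its elements of odd order. Assume that $\dim U\ge2$ and $\wt U\not\cong D_8,Q_8$. By Table \ref{classes}, every non-trivial element of odd order in $S$ is a $3$-cycle. A group generated by $3$-cycles is the product of the alternating groups on its orbits. So $S$ is $1$, $\frakA_3$, or $\frakA_4$, and $\wt U$ is $2^{1+6}_+$, $2^{1+4}_-$, or $Q_8\times2$, respectively. This proves the conditions ``$[C_2]$'' and ``$[C_2]$ or $[\frakA_4]$'' wherever they appear.

Now let $h$ be arbitrary. Four groups remain. For each of them we may assume $\dim F/U\le1$, since otherwise $[C_2^2]$ holds.
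\begin{itemize}
\item $\wt U\cong2^{1+4}_+$. By Table \ref{classes}, $S=1$, so this case cannot occur with $\dim F/U\le1$.
\item $\wt U\cong2^{1+4}_-$. We may take $U=\la12,23\ra^\perp$. Then $S=\la(123)\ra$, and $[C_3]$ holds.
\item $\wt U\cong Q_8$. We may take $U=\la67,78\ra$, whose pointwise stabilizer is $\frakA_5$. Its subgroups of order at most $3$ have $\dim F\ge4$, so $|S|\ge4$.
\item $\wt U\cong D_8$. The pointwise stabilizer of $U$ is $\Omega_4^+(2)\cong\frakS_3\times\frakS_3$. Its subgroups of order at most $2$ have $\dim F\ge4$. Every other subgroup surjects onto $C_2^2$, $C_3$, or $\frakS_3$.
\end{itemize}

\smallskip\noindent\underline{The conditions on $|k|$.}
Let $k$ be finite and let $\phi\in S$ be the image of Frobenius. We have $m\le r$. Table \ref{classes} shows the following. If $r=1$, then $\wt U$ lies in $4\times2$, $D_8$, or $Q_8$. If $\wt U\cong2^4$, then $r\ge3$. If $\dim U\ge5$, then $r\ge4$.

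It remains to exclude $\dim U=4$ for $r=2$, and $\dim U=6$ for $r=4$. In both cases $U=F$. By Table \ref{classes}, either $\phi^2=1$ and $M=\bbF_{16}$, or $r=2$ and $M$ is the set of roots of $t^{16}+t^4+t$. So $M$ is an $\bbF_4$-subspace of $\bar k$. Moreover, $\phi\in\SL_2(4)$, since in the second case its eigenvalues are $\omega$ and $\omega^2$.

Hence $V_2\subset U$. The group $G_3\cong\SL_2(3)$ is $\Gamma$-stable, and an automorphism of $\SL_2(3)$ that is trivial on $Q_8$ is trivial. So $G_3\subset\Aut(X)$, a contradiction.

\smallskip\noindent\underline{Existence.}
Example \ref{examples} realizes $2$, $2^2$, $4$, and also $Q_8$ if $\bbF_4\subset k$. Proposition \ref{typeIII} realizes $2^4$ if $k$ is infinite. For each remaining case we choose a quotient $S\subset\frakA_8$ of $\Gamma$ and a subspace $U\subset F$ of codimension at most $h$.
\begin{itemize}
\item $S=1$ gives $2^{1+6}_+$. In codimension $1$ it gives both groups of order $64$, and in codimension $2$ it gives $2^{1+4}_\pm$.
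\item $S=\la(12)(34)(56)(78)\ra$ gives $D_8\times2^2$, and $2^4$ in codimension $1$.
\item $S=\la(12)(34)\ra$ gives $(D_8\circ4)\times2$. In codimension $1$ it gives $4\times2^2$, $D_8\times2$, $Q_8\times2$, $D_8\circ4$, and in codimension $2$ it gives $D_8$ and $Q_8$.
\item The groups generated by $(123)$, $(1234)(5678)$, $(1234)(56)$ give $2^{1+4}_-$, $2^3$, $4\times2$, respectively.
\item For finite $k$, the groups generated by $(123456)(78)$ and $(12345)$ give $D_8$ and $Q_8$.
\item For infinite $k$, the group $\frakA_4$ gives $Q_8\times2$. The groups $\la(123)(456)\ra$ and $\la(123)(456),(12)(45)\ra$ give $D_8$. A subgroup of $\frakA_5$ of order at least $4$ has $\dim F\le3$, so it gives $Q_8$ when $h\ge1$, in particular when $\bbF_4\not\subset k$.
\end{itemize}
Lemma \ref{lifts} provides a lift $\rho$ with the chosen $U$. The bounds in Table \ref{tbl1} ensure $m\le r$, so $M$ embeds into $\bar k$. If $\omega\notin k$, then \eqref{sequence} gives $\Aut(X)=\wt U$. If $\omega\in k$ and $m<r$, the same holds for an embedding with $\omega M\ne M$. We are left with the cases $m=r\in\{2,4\}$.

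Let $k=\bbF_{16}$ and $\dim U=5$, so that $M=k$. Take $U=\la14\ra^\perp$ or $\la1456\ra^\perp$. The vectors $14$ and $1456$ lie neither in $V_2$ nor in $V_4$. So no non-trivial scalar preserves $U$, and $\Aut(X)=\wt U$.

Let $k=\bbF_4$. For $2^3$, the element $\phi$ has order $4$ and so does not lie in a copy of $\GL_2(4)$. Hence $\bbF_X=\bbF_2$. For the groups of order $16$, take $\omega=(123)$, one of the following $\phi\in\SL_2(4)$, and an $\bbF_4$-linear embedding of $M$. The embedding exists by Lemma \ref{embedding}, since $\phi$ is not a scalar.
\[
\begin{array}{|c|c|c|c|c|}\hline
\wt U&4\times2^2&D_8\times2&Q_8\times2&D_8\circ4\\\hline
\phi&(45)(67)&(45)(67)&(456)&(456)\\
U&\la12,45,67\ra&\la12,2345,4567\ra&\la12,27,78\ra&\la12,27,38\ra\\\hline
\end{array}
\]
Each $U$ is a hyperplane in $V^\phi$ that contains $12$ but not $23$. So it is not stable under $\omega$, and $\Aut(X)=\wt U$.
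\end{proof}

\begin{proposition}\label{odd3}
The automorphism groups of special surfaces whose order is divisible by $3$ but not by $5$ are the groups $\SL_2(3)\circ H$ and $3\times H$, with $H$ in the table below. The group $\SL_2(3)\circ H$ with $H\ne2$ occurs on a special surface if and only if $\bbF_4\subset k$ and the condition in the table holds. For $3\times H$, one has to add $[C_3]$. For $H=2$, both groups require $\bbF_4\subset k$.
\[
\begin{array}{|c|c|c|}\hline
H=\wt U_4&\text{Pointwise stabilizer of }U_4\text{ in }\frakA_5&\text{Condition}\\\hline\hline
2&\frakA_5&\\
2^2&\frakA_4&[C_2]\text{ or }[\frakA_4]\\
4&\frakS_3&[C_2]\\
4\times2&C_2&[C_2]\\
D_8&C_3&[C_2^2]\text{ or }[C_3]\\
Q_8&1&[C_2^2]\\
Q_8\times2,\ D_8\circ4&1&[C_2]\text{ and }|k|\ge16\\
2^{1+4}_-&1&|k|\ge64\\\hline
\end{array}
\]
Here $U_4$ runs through the subspaces of $V_4$.
\end{proposition}

\begin{proof}
The first two columns follow from the description of $V_4$ as the space of even subsets of $\{4,\dots,8\}$.

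Let $g\in\Aut(X)$ have order $3$. By \eqref{sequence}, $\bbF_4\subset\bbF_X\cap k$, and we may assume $\lambda(g)=\omega$. Then $\rho$ centralizes $g$, and we write $\tau=(\tau',\tau'')\colon\Gamma\to\la\omega\ra\times\frakA_5$. As $U$ is $g$-stable, it is the sum of $U_2=U\cap V_2$ and $U_4=U\cap V_4$.

The automorphisms of $G_3$ that fix $g$ form a group of order $3$, which acts faithfully on $V_2$. So $U_2=V_2$ if $\tau'=1$, and $U_2=0$ otherwise. Accordingly, $\wt U:\la g\ra$ is $\SL_2(3)\circ\wt U_4$ or $3\times\wt U_4$. This is all of $\Aut(X)$ unless $5$ divides $|\Aut(X)|$. A non-trivial $\tau'$ exists if and only if $[C_3]$ holds. By Lemma \ref{lifts}, the possible $U_4$ are the subspaces of codimension at most $h$ in $F=V_4^{S}$, where now $S=\tau''(\Gamma)$.

\smallskip\noindent\underline{Necessity.}
If $h=0$ and $U_4\ne0$, then $U_4=F$ and $S$ is $1$, $C_3$, or $\frakA_4$. So $H$ is $2^{1+4}_-$, $D_8$, or $2^2$, respectively. If $\dim U_4=2$ and $S=1$, then $h\ge2$. Together with the second column, this gives all conditions of the form $[\,\cdot\,]$.

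If $\dim U_4\ge3$, then $\Gamma$ acts on $M$ by scalars. So $m=2$ over $\bbF_4$, and $|k|\ge16$. Finally, suppose that $U_4=V_4$ and $k=\bbF_{16}$. Then $M$ is the set of roots of $t^{16}+ct$ for some $c\in\bbF_4^\times$. Thus $\bbF_X=\bbF_{16}$ and $\rho(\Gamma)\subset G_3\circ\wt V_4$. Since $\rho(\Gamma)$ centralizes $\wt V_4$, it lies in $G_3$. Then $G_5\subset\Aut(X)$, which was excluded.

\smallskip\noindent\underline{Existence.}
If $[C_2]$ holds, take $S=C_2$ for $H=2^2,4,4\times2$. If $[\frakA_4]$ holds, take $S=\frakA_4$ for $H=2^2$. If $[C_3]$ holds, take $S=C_3$ for $H=D_8$. In the remaining cases, take $S=1$.

An $\bbF_4$-linear embedding of $M$ exists for every $\tau'$. Indeed, $m\le2$ always, and if $k=\bbF_4$ then Frobenius is not a scalar, so $m=1$. If $0\ne U_4\ne V_4$, no scalar of order $5$ preserves $U_4$. If $U_4=V_4$, then $m<[k:\bbF_4]$, and Lemma \ref{embedding}(2) allows us to assume $\bbF_X\cap k=\bbF_4$. In both cases, $5$ does not divide $|\Aut(X)|$.
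\end{proof}

\begin{proposition}\label{odd5}
A special surface with $5\mid|\Aut(X)|$ exists only if $\bbF_{16}\subset k$. In that case, the groups that occur are exactly the groups $H'\circ H''$, where
\begin{itemize}
\item $H'$ is $\SL_2(3)$, or $4$ if $[C_2]$ holds, or $6$ if $[C_3]$ holds, or $2$ if $[C_2^2]$ or $[\frakA_4]$ holds;
\item $H''$ is $2^{1+4}_-:5$, or $10$ if $[C_5]$ holds.
\end{itemize}
\end{proposition}

\begin{proof}
Let $g\in\Aut(X)$ have order $5$. By \eqref{sequence}, $\bbF_X=\bbF_{16}\subset k$. So $\tau$ is $\bbF_{16}$-linear, and $\rho(\Gamma)$ lies in $\Aut(\bar X)=G_3\circ G_5$. The centralizer of $g$ in this group is $G_3\times\la g\ra$. Hence $\rho(\Gamma)=S'\times S''$ with $S'\subset G_3$ and $S''\subset\la g\ra$.

It follows that $\Aut(X)=H'\circ H''$, where $H'$ is the centralizer of $S'$ in $G_3$ and $H''$ is that of $S''$ in $G_5$. If the image of $S'$ in $G_3/\la\beta\ra\cong\frakA_4$ is $1$, $C_2$, $C_3$, $C_2^2$, $\frakA_4$, then $H'$ is $\SL_2(3)$, $4$, $6$, $2$, $2$, respectively. Likewise, $H''=G_5$ if $S''=1$, and $H''\cong10$ otherwise.

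Conversely, every homomorphism $\Gamma\to\frakA_4\times C_5$ lifts to $G_3\times\la g\ra$. Lemma \ref{embedding} with $\bbF=\bbF_{16}$ and $m=1$ gives the embedding of $M$.
\end{proof}

\begin{theorem}\label{main1}
The automorphism groups of del Pezzo surfaces of degree $1$ over $k$ are the groups in Table \ref{tbl1} whose conditions hold for $k$.
\end{theorem}

\begin{proof}
If $X$ is not special, then $\Aut(X)$ is in the table and its conditions hold by Propositions \ref{typeI}, \ref{typeII}, and \ref{typeIII}. If $X$ is special, this follows from Propositions \ref{two}, \ref{odd3}, and \ref{odd5}.

Conversely, Proposition \ref{two} realizes the $2$-groups. Proposition \ref{typeII} realizes $6$, $2\times\frakS_3$, $2\times6$, $3\times6$, and $6\times\frakS_3$. Example \ref{examples} realizes $\SL_2(3)$ and $10$. All other groups come from Propositions \ref{odd3} and \ref{odd5}.
\end{proof}

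\subsection{Comparison with the classification over algebraically closed fields}
If $k$ is algebraically closed, all conditions $[S]$ in the tables fail and all other conditions hold. What remains are the $7$ and $14$ groups of \cite{DM2}. At the other extreme, all $48$ groups of Table \ref{tbl1} occur over $\bbF_{16}(t)$. Exactly four of them occur over no finite field of characteristic $2$, namely $2^{1+4}_+$, $\SL_2(3)\circ Q_8$, $3\times Q_8$, and $2^{1+4}_-:5$.

\begin{corollary}\label{maxorder}
The largest order of the automorphism group of a del Pezzo surface over $k$ is as follows.
\begin{enumerate}
\item In degree $2$, it is $12$ if $|k|\le4$, it is $18$ if $\bbF_{64}\subset k$, and it is $16$ otherwise.
\item In degree $1$, it is $8$, $96$, $32$ for $k=\bbF_2$, $\bbF_4$, $\bbF_8$, respectively.
\item In degree $1$ and for $|k|\ge16$, it is $128$, $384$, or $1920$, according to whether $k\cap\bbF_{16}$ is $\bbF_2$, $\bbF_4$, or $\bbF_{16}$. It is attained by a blow-up of $\bbP^2_k$ in eight $k$-points.
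\end{enumerate}
\end{corollary}

\begin{proof}
The orders are read off from the tables. For the last claim, take $\rho=1$ and let $M\subset k$ be a vector space over $k\cap\bbF_{16}$ with $16$ elements.
\end{proof}

\begin{remark}
Over $\bbF_2$, the groups in degree $1$ are $2$, $2^2$, $4$, $6$, $4\times2$, $D_8$, and $Q_8$. The union of the fields $\bbF_{2^n}$ with $n$ odd has absolute Galois group $\bbZ_2$, so neither $D_8$ nor $Q_8$ occurs over it. Thus $Q_8$ is an automorphism group over $\bbF_2$ and over $\bar\bbF_2$, but not over every field in between.
\end{remark}

\clearpage
\section*{Appendix}

A group occurs over $k$ if and only if all conditions in its row hold. An empty entry imposes no condition. Recall that $[S]$ means that $k$ has a Galois field extension with group $S$.

\begin{table}[htbp]
\[
\begin{array}{|l|l|}\hline
\Aut(X)&\text{Condition on }k\\\hline\hline
2,\quad2^2,\quad2\times\frakS_3&\\
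6&\bbF_4\subset k\text{ or }[C_3]\\
2^3&|k|\ge4\text{ and }[C_2]\\
2\times6&\bbF_4\subset k\\
2^4&|k|\ge8\\
18&\bbF_{64}\subset k\\\hline
\end{array}
\]
\caption{Degree $2$ over a field $k$ of characteristic $2$}\label{tbl2}
\end{table}

\begin{table}[htbp]
\small
\[
\begin{array}{|l|c|c|l|}\hline
\Aut(X)&k\supset&|k|\ge&\text{Further condition}\\\hline\hline
2,\quad2^2,\quad4,\quad6&&&\\
4\times2&&&[C_2]\\
D_8&&&[C_2^2]\text{ or }[C_3]\text{ or }[\frakS_3]\\
Q_8&&&\bbF_4\subset k,\text{ or }[S]\text{ for some }S\subset\frakA_5,\ |S|\ge4\\
2\times\frakS_3&&4&\\
2^3,\quad4\times2^2,\quad D_8\times2,\quad D_8\circ4&&4&[C_2]\\
Q_8\times2&&4&[C_2]\text{ or }[\frakA_4]\\
2^4&&8&\\
D_8\times2^2,\quad(D_8\circ4)\times2&&8&[C_2]\\
2^{1+4}_+&&&[C_2^2]\\
2^{1+4}_-&&8&[C_2^2]\text{ or }[C_3]\\
2^{1+4}_+\times2,\quad2^{1+4}_+\circ4&&16&[C_2]\\
2^{1+6}_+&&32&\\\hline
2\times6,\quad\SL_2(3),\quad6\times\frakS_3&\bbF_4&&\\
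3\times6&\bbF_4&&[C_2]\text{ or }[C_3]\\
\SL_2(3)\times2&\bbF_4&&[C_2]\text{ or }[\frakA_4]\\
\SL_2(3)\circ4,\quad(\SL_2(3)\circ4)\times2&\bbF_4&&[C_2]\\
\SL_2(3)\circ D_8&\bbF_4&&[C_2^2]\text{ or }[C_3]\\
\SL_2(3)\circ Q_8&\bbF_4&&[C_2^2]\\
(\SL_2(3)\circ Q_8)\times2,\quad\SL_2(3)\circ D_8\circ4&\bbF_4&16&[C_2]\\
\SL_2(3)\circ2^{1+4}_-=2^{1+6}_+:3&\bbF_4&64&\\
12,\quad12\times2&\bbF_4&&[C_2]\text{ and }[C_3]\\
3\times D_8&\bbF_4&&[C_3]\\
3\times Q_8&\bbF_4&&[C_2^2]\text{ and }[C_3]\\
6\times Q_8,\quad3\times(D_8\circ4)&\bbF_4&16&[C_2]\text{ and }[C_3]\\
3\times2^{1+4}_-&\bbF_4&64&[C_3]\\\hline
10&\bbF_{16}&&\\
20&\bbF_{16}&&[C_2]\text{ and }[C_5]\\
30&\bbF_{16}&&[C_3]\text{ and }[C_5]\\
5\times\SL_2(3)&\bbF_{16}&&[C_5]\\
2^{1+4}_-:5&\bbF_{16}&&[C_2^2]\text{ or }[\frakA_4]\\
4\circ(2^{1+4}_-:5)&\bbF_{16}&&[C_2]\\
3\times(2^{1+4}_-:5)&\bbF_{16}&&[C_3]\\
\SL_2(3)\circ(2^{1+4}_-:5)=2^{1+6}_+:15&\bbF_{16}&&\\\hline
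\end{array}
\]
\caption{Degree $1$ over a field $k$ of characteristic $2$}\label{tbl1}
\end{table}

\clearpage
\end{document}
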